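\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\p}{\partial}
\newcommand{\Dt}{\mathrm{D}_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
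\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bphi}{\boldsymbol{\varphi}}

\begin{document}

\title[Exact balance laws for thermoviscoelastic fluids]{On exact entropy and energy balances for thermoviscoelastic fluids of Giesekus type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study incompressible heat-conducting Giesekus fluids with a temperature-dependent shear modulus and without stress diffusion. In the existing large-data theory, the equation for the internal energy is replaced by an entropy inequality and a global energy balance. We prove that in two dimensions every such solution satisfies both the internal energy equation and the entropy balance as equalities. We also construct global solutions with no-slip boundary conditions in two and three dimensions. In three dimensions they satisfy the entropy equality up to the boundary, and the internal energy equation holds up to a nonnegative measure carried by a set of parabolic dimension at most $5/3$.
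\end{abstract}

\keywords{Giesekus model, thermoviscoelasticity, weak solution, entropy equality, renormalization}
\subjclass{35A01, 35Q35, 76A10, 76D03}

\maketitle

\section{Introduction}

This paper asks whether large-data weak solutions for heat-conducting viscoelastic fluids obey the balance laws of thermodynamics as equalities. The fluid fills a bounded Lipschitz domain $\Omega\subset\R^d$, $d\in\{2,3\}$. The time $T>0$ is arbitrary and $\Omega_T:=(0,T)\times\Omega$. We normalise the density and the specific heat to one. The velocity $\bv$, the pressure $p$, the elastic deformation $\F$ and the temperature $\theta$ solve
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\p_t\bv+\DIV(\bv\otimes\bv)-\DIV\bS+\nabla p=\boldsymbol 0,\qquad \DIV\bv=0,\\
&\p_t\F+\DIV(\F\otimes\bv)=\nabla\bv\,\F-\tfrac12\delta(\theta)(\B-\I)\F,\\
&\p_te+\DIV(e\bv)-\DIV(\kappa(\theta)\nabla\theta)=\bS:\nabla\bv,
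\end{aligned}
\right.
\end{equation}
where
\[
\B:=\F\F^T,\qquad \D\bv:=\tfrac12(\nabla\bv+(\nabla\bv)^T),\qquad \bS:=2\nu(\theta)\D\bv+2g(\theta)(\B-\I).
\]
The second equation is the factorised form of the Giesekus law \cite{Gi82} for $\B$. The boundary and initial conditions are
\begin{equation}\label{bc}
\bv=\boldsymbol 0,\quad \nabla\theta\cdot\mathbf n=0\quad\text{on }(0,T)\times\p\Omega,\qquad (\bv,\F,\theta)(0)=(\bv_0,\F_0,\theta_0).
\end{equation}

As in \cite{Hr17,BW25}, the internal energy $e$ and the entropy $\eta$ come from the free energy $-\theta(\ln\theta-1)+g(\theta)f$, where $f:=\tr\B-d-\ln\det\B\ge0$. This gives
\[
\eta=\ln\theta-g'(\theta)f,\qquad e=\theta+\omega(\theta)f,\qquad \omega(s):=g(s)-sg'(s).
\]
For smooth solutions, \eqref{sys}$_2$ implies
\begin{equation}\label{feq}
\p_tf+\DIV(f\bv)=R:=2(\B-\I):\nabla\bv-\delta(\theta)|\B-\I|^2 .
\end{equation}
Put $\sigma:=2\nu(\theta)|\D\bv|^2+g(\theta)\delta(\theta)|\B-\I|^2$, so that $\bS:\nabla\bv=\sigma+g(\theta)R$. Then \eqref{sys}$_3$ is equivalent to the entropy balance
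\begin{equation}\label{ent}
\p_t\eta+\DIV(\eta\bv)-\DIV(\kappa(\theta)\nabla\ln\theta)=\xi:=\kappa(\theta)|\nabla\ln\theta|^2+\frac{\sigma}{\theta}.
\end{equation}
Neither identity is obviously preserved under weak limits. Following Feireisl \cite{Fe04}, one therefore replaces \eqref{sys}$_3$ by \eqref{ent} with the sign ``$\ge$'' and by a global balance of the total energy. We call the resulting objects \emph{weak solutions}. They might produce entropy that viscosity, relaxation and heat conduction do not account for.

Let us describe what is known. The isothermal theory was initiated by Masmoudi \cite{Ma11} and carried out in \cite{BLLM22,BLM25}. Heat-conducting models with stress diffusion are treated in \cite{BMPS21,BBM24}. System \eqref{sys} was studied in the plane by Bul\'{\i}\v{c}ek and Wo\'znicki \cite{BW25}. For constant $g$ they construct solutions of the temperature equation. For bounded concave $g$ and $\delta(\theta)\sim1+\theta$ they prove that smooth solutions converge, along subsequences, to weak solutions; the equation \eqref{sys}$_3$ is left open there. Bul\'{\i}\v{c}ek, Los and Wo\'znicki \cite{BLW26} then constructed weak solutions in any dimension, for bounded $\delta$ and Navier's slip, with inequalities for both the entropy and the total energy. For purely viscous fluids, the entropy equality is proved in \cite{ABK22,BKW25} in regimes where the velocity is an admissible test function. We know of no earlier result that gives either \eqref{sys}$_3$ or \eqref{ent} for large data and nonconstant $g$ without stress diffusion.

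The first obstacle is the heat capacity $\p_\theta e=1-\theta g''(\theta)f$, which is unbounded and has no spatial regularity. The usual chain rules for parabolic equations therefore do not apply. In Section~\ref{S3} we combine the convexity argument of Alt and Luckhaus \cite{AL83} with a version of the time regularization of Landes \cite{La81}. Our version follows the flow, and its relaxation rate adapts to the size of $\nabla\bv$. The second obstacle arises in three dimensions, where $\bv$ is not an admissible test function and the no-slip condition gives no integrable pressure. In Section~\ref{S5} we localise the loss of kinetic energy without using the pressure. We count bad cylinders, in the spirit of \cite{Sc77,CKN82}, and show that they are too few to carry any production of entropy.

Our results can be summarised as follows. The precise statements are Theorems~\ref{T1}, \ref{T2} and~\ref{T3}.

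\begin{thm*}
Let $\nu$ and $\kappa$ be bounded above and below, let $C_1\le\delta(\theta)\le C_2(1+\theta)^q$ with $q<\frac{d+2}{d}$, and let $g$ be bounded, positive and concave. Let the initial data satisfy \eqref{data}.
\begin{enumerate}
\item If $d=2$, then a global weak solution exists. Every weak solution conserves the total energy and satisfies both the internal energy equation \eqref{sys}$_3$ and the entropy equality \eqref{ent}.
\item If $d=3$ and $\p\Omega$ is of class $\mathcal C^{2,\gamma}$ with $\gamma>0$, then there is a global weak solution that conserves the total energy and satisfies the entropy equality \eqref{ent}. It satisfies \eqref{sys}$_3$ up to a nonnegative measure carried by a set of parabolic Hausdorff dimension at most $5/3$.
\end{enumerate}
All these identities hold in the sense of distributions, including the boundary and initial conditions.
\end{thm*}

Thus in the plane the relaxed problem is equivalent to the original one. The assumption on $\delta$ includes those of both \cite{BW25} and \cite{BLW26}. The existence of weak solutions, proved in Section~\ref{S4}, is close to \cite{BLW26} and uses the compactness ideas of \cite{Ma11,BLLM22,BLM25,BW25}. We give a full proof because our boundary conditions and coefficients are different, and because Section~\ref{S5} needs the approximating sequence.

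Two limitations should be noted. In three dimensions we do not prove that the measure in (2) vanishes. By Theorem~\ref{T1}, this is equivalent to the equality of kinetic energy, which we cannot prove. Also, we assume $\ln\det\F_0\in L^2(\Omega)$, as in \cite{BW25}, whereas \cite{BLW26} starts from finite energy and entropy alone.

\section{Preliminaries}\label{S2}

We write $L^p_tL^q_x$, $L^p_tW^{1,q}_x$ and $L^p_{t,x}$ for the usual spaces on $\Omega_T$. The closures of smooth, compactly supported, solenoidal fields in $L^2(\Omega)$ and $W^{1,2}(\Omega)$ are denoted by $H$ and $V$. Recall that $L^\infty_tH\cap L^2_tV\hookrightarrow L^{2(d+2)/d}_{t,x}\hookrightarrow L^{10/3}_{t,x}$. Functions are extended by zero outside $\Omega$ unless we say otherwise. The symbol $\rho_\eps$ is a standard even mollifier in $x$, and $T_k(s):=\max\{-k,\min\{s,k\}\}$.

The functions $\nu,\kappa,\delta$ are continuous on $[0,\infty)$. For some $C_1,C_2>0$ and $0\le q<\frac{d+2}{d}$ we assume that
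\begin{gather}
C_1\le\nu(s),\kappa(s)\le C_2,\qquad C_1\le\delta(s)\le C_2(1+s)^q,\label{coef}\\
g\in\mathcal C^2([0,\infty))\text{ is bounded, concave, and positive on }(0,\infty).\label{gass}
\end{gather}
It follows that $g$ and $\omega$ are nondecreasing and that $g(s)/s$ is nonincreasing. With $g_\infty:=\sup g$, we also have $0\le\omega\le g\le g_\infty$ and $0\le sg'(s)\le g_\infty$. The initial data satisfy
\begin{equation}\label{data}
\begin{gathered}
\bv_0\in H,\qquad \F_0\in L^2_x,\qquad \det\F_0>0,\qquad \ln\det\F_0\in L^2_x,\\
\theta_0>0,\qquad \theta_0,\ \ln\theta_0\in L^1_x .
\end{gathered}
\end{equation}
Assumptions \eqref{coef}--\eqref{data} are in force throughout. The index $0$ marks quantities evaluated on the initial data.

For a Lipschitz function $\phi$ we put $\Dt\phi:=\p_t\phi+\bv\cdot\nabla\phi$. If $u$, $u\bv$, $\bq$, $b$ and $u_0$ are integrable, then $\Dt u-\DIV\bq-b$ denotes the functional
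\begin{equation}\label{conv}
\phi\mapsto\int_{\Omega_T}\big(-u\,\Dt\phi+\bq\cdot\nabla\phi-b\phi\big)-\int_\Omega u_0\,\phi(0),\qquad \phi\in\mathcal C^1_c([0,T)\times\overline\Omega).
\end{equation}
It extends to Lipschitz $\phi$ that vanish near $t=T$. Equations and inequalities written in this form therefore contain the initial condition and the no-flux condition.

\begin{defn}\label{D}
Let $\bv\in L^\infty_tH\cap L^2_tV$, $\F\in L^\infty_tL^2_x$ and $\theta>0$ satisfy
\begin{gather*}
\theta\in L^\infty_tL^1_x\cap L^p_{t,x}\ \text{ for all }p<\tfrac{d+2}{d},\qquad \ln\theta\in L^2_tW^{1,2}_x,\\
\nabla\theta,\quad \xi,\quad \delta(\theta)(1+|\F|^4)\ \in L^1_{t,x}.
\end{gather*}
The triple $(\bv,\F,\theta)$ is a \emph{weak solution} if
\begin{equation}\label{wv}
\int_{\Omega_T}\big(-\bv\cdot\p_t\bphi+(\bS-\bv\otimes\bv):\nabla\bphi\big)=\int_\Omega\bv_0\cdot\bphi(0)
\end{equation}
for all solenoidal $\bphi\in\mathcal C^1_c([0,T)\times\Omega)$, and if
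\begin{gather}
\Dt\F=\nabla\bv\,\F-\tfrac12\delta(\theta)(\B-\I)\F,\label{wF}\\
\mu:=\Dt\eta-\DIV(\kappa(\theta)\nabla\ln\theta)-\xi\ \ge0,\label{wmu}\\
\cE(t):=\int_\Omega\big(\tfrac12|\bv|^2+e\big)(t)\le\cE_0\quad\text{for a.a. }t\in(0,T).\label{wE}
\end{gather}
\end{defn}

This is the notion used in \cite{BW25,BLW26}. We stress that the test functions in \eqref{wmu} need not vanish at $t=0$ or on $\p\Omega$, since this is how the conditions \eqref{bc} on $\theta$ enter. The factor $g(\theta)$ in $\sigma$ agrees with \cite{BLW26}; it is omitted in the formulas of \cite{BW25}.

The next lemma shows that \eqref{wmu} makes sense, because it gives $\eta\in L^2_{t,x}$.

\begin{lem}\label{Lf}
Let $\bv\in L^2_tV$ and $\delta(\theta)(1+|\F|^4)\in L^1_{t,x}$, and let \eqref{wF} hold. Then $\det\F>0$ a.e., $f\in L^2_{t,x}$ and $\Dt f=R$.
\end{lem}

\begin{proof}
By Lemma~\ref{Atr}, along almost every trajectory $\F$ solves the linear equation $\dot\F=\mathbb M\F$, where $\mathbb M:=\nabla\bv-\frac12\delta(\theta)(\B-\I)$ is integrable in time. Hence $\det\F>0$, $\dot f=R$, and
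\[
\frac{\diff}{\diff t}\tr\B^{-1}=-2\B^{-1}:\nabla\bv+\delta(\theta)(d-\tr\B^{-1}).
\]
So $u:=\ln\max\{d,\tr\B^{-1}\}$ satisfies $\dot u\le2|\nabla\bv|$. Moreover $u_0\in L^2_x$, because $\tr\B_0^{-1}\le d(\tr\B_0)^{d-1}/\det\B_0$. Since $0\le f\le\tr\B+d\,u$, we get
\begin{equation}\label{fL2}
\|f\|_{L^2_{t,x}}\le C\big(\|\F\|^2_{L^4_{t,x}}+\|u_0\|_{L^2_x}+\|\nabla\bv\|_{L^2_{t,x}}\big).
\end{equation}
Lemma~\ref{Atr} now yields $\Dt f=R$.
\end{proof}

For a weak solution we have $\theta\bv\in L^1_{t,x}$, because $d<4$. We may thus define the defects in the balances of internal and kinetic energy,
\begin{align*}
\mm&:=\Dt e-\DIV(\kappa(\theta)\nabla\theta)-\bS:\nabla\bv,\\
\mathcal K(t)&:=\tfrac12\|\bv_0\|^2_{L^2_x}-\tfrac12\|\bv(t)\|^2_{L^2_x}-\int_0^t\!\!\int_\Omega\bS:\nabla\bv .
\end{align*}
Equations \eqref{sys}$_3$ and \eqref{ent} read $\mm=0$ and $\mu=0$, respectively.

\section{Balance laws for arbitrary weak solutions}\label{S3}

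\begin{thm}\label{T1}
Let $(\bv,\F,\theta)$ be a weak solution. Then $\mu$ and $\mm$ are nonnegative Radon measures on $[0,T)\times\overline\Omega$, the measure $\mu$ is absolutely continuous with respect to $\mm$, and
\begin{equation}\label{mass}
\mm([0,t]\times\overline\Omega)=\mathcal K(t)+\cE(t)-\cE_0\qquad\text{for a.a. }t\in(0,T).
\end{equation}
If $d=2$, or if $d=3$ and $\bv\in L^4_{t,x}$, then $\mu=\mm=0$ and $\cE(t)=\cE_0$ for a.a.~$t$.
\end{thm}

The proof amounts to multiplying the entropy inequality by functions of the temperature. We first construct suitable test functions.

\subsection{Regularization along the flow}

\begin{lem}\label{Lreg}
Let $\bv\in L^\infty_tH\cap L^2_tV$ and $h\in L^2_tW^{1,2}_x$, let $h_0\in L^\infty_x$, and let $|h|,|h_0|\le k$. For either choice of sign there are Lipschitz functions $z_\eps$ on $[0,T]\times\overline\Omega$ with $|z_\eps|\le k$ such that $z_\eps\to h$ strongly in $L^2_{t,x}$ and weakly in $L^2_tW^{1,2}_x$ as $\eps\to0_+$, and
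\begin{equation}\label{Dz}
\Dt z_\eps=\pm\Lambda_\eps(h-z_\eps)+G_\eps,\qquad 0\le\Lambda_\eps\in L^\infty_{t,x},\qquad \sup_\eps\|G_\eps\|_{L^2_{t,x}}<\infty .
\end{equation}
For the sign $+$ we also have $z_\eps(0)\to h_0$ in $L^2_x$.
\end{lem}

\begin{proof}
By time reversal it suffices to treat the sign $+$. Extend $h$ to a function in $L^2(0,T;W^{1,2}(\R^d))$ with $|h|\le k$. For $\eps\in(0,1)$ put $h_\eps:=\rho_\eps*h$, $\bv_\eps:=\rho_\eps*\bv$ and
\[
W(t,x):=2\sup_{y\in\R^d}\exp(-|x-y|/\eps)\,|\nabla\bv_\eps(t,y)|,\qquad \Lambda:=\max\{\eps^{-1},W\}.
\]
The function $W$ is bounded, and $|\nabla W|\le W/\eps$. It is dominated by a constant times the convolution of $|\nabla\bv|$ with $\eps^{-d}\exp(-|\cdot|/\eps)$. Therefore, with norms over $(0,T)\times\R^d$,
\begin{equation}\label{Lam}
\|W\|_{L^2}\le C,\qquad \Lambda\ge2|\nabla\bv_\eps|,\qquad |\nabla\Lambda|\le\eps^{-1}\Lambda\,\one_{\{W>1/\eps\}} .
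\end{equation}
Let $z=z_\eps$ be the solution, given by characteristics, of
\begin{equation}\label{zeq}
\p_tz+\bv_\eps\cdot\nabla z=\Lambda(h_\eps-z),\qquad z(0)=\rho_{\sqrt\eps}*h_0 .
\end{equation}
It is Lipschitz and $|z|\le k$.

Put $P:=|\nabla h_\eps|+2k\eps^{-1}\one_{\{W>1/\eps\}}$, so that $P\le C/\eps$. Differentiating \eqref{zeq} in $x$ and using \eqref{Lam}, we find that along almost every characteristic
\[
\frac{\diff}{\diff t}|\nabla z|^2\le-\Lambda|\nabla z|^2+2\Lambda P|\nabla z|\le-\frac\Lambda2|\nabla z|^2+2\Lambda P^2 .
\]
This implies $|\nabla z|\le C/\eps$. Next we multiply the inequality by $\eps$ and integrate it, using that the flow preserves volume. On $\{W\le1/\eps\}$ we have $\eps\Lambda P^2=|\nabla h_\eps|^2$. On the complement we have $\eps\Lambda P^2\le CW/\eps\le CW^2$. Since $\eps\Lambda\ge1$, it follows that
\[
\tfrac12\|\nabla z\|^2_{L^2}\le\eps\|\nabla z(0)\|^2_{L^2(\R^d)}+C\|\nabla h\|^2_{L^2}+C\|W\|^2_{L^2}\le C .
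\]

Identity \eqref{Dz} holds with $G_\eps:=\Lambda(h_\eps-h)+(\bv-\bv_\eps)\cdot\nabla z$, and
\[
|G_\eps|\le\eps^{-1}|h_\eps-h|+2kW+C\eps^{-1}|\bv-\bv_\eps| .
\]
The right-hand side is bounded in $L^2$.

It remains to prove strong convergence. For $j=1,2$, the function
\[
j\eps\Lambda(h_\eps-z)z^{j-1}=\eps\big(\p_tz^j+\DIV(z^j\bv_\eps)\big)
\]
tends to zero in the sense of distributions. Since $0\le\eps\Lambda-1\le\eps W\to0$ in $L^2$, both $h-z$ and $(h-z)z$ tend to zero weakly$^*$ in $L^\infty_{t,x}$. The same then holds for $(h-z)^2=(h-z)h-(h-z)z$.
\end{proof}

\subsection{Renormalized entropy inequalities}

Let $\ell:=\ln\theta$ and $a(s):=-g'(\exp s)$. The function $a$ is bounded, nondecreasing and of class $\mathcal C^1$, and
\[
\eta=N(\ell,f),\qquad\text{where }N(s,y):=s+a(s)y .
\]
For $\beta\in W^{1,\infty}(\R)$ we define
\[
E_\beta(s,y):=\int_0^s\beta(z)\big(1+a'(z)y\big)\diff z,\qquad m_\beta(s):=\int_0^s\beta(z)a'(z)\diff z-\beta(s)a(s),
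\]
and, in the sense of \eqref{conv},
\[
\cD_\beta:=\Dt E_\beta(\ell,f)-\DIV\big(\kappa(\theta)\beta(\ell)\nabla\ell\big)+\kappa(\theta)\beta'(\ell)|\nabla\ell|^2-\beta(\ell)\xi-m_\beta(\ell)R .
\]
Formally $\cD_\beta=\beta(\ell)\mu$. The map $\beta\mapsto\cD_\beta$ is linear, and $\cD_1=\mu$ by Lemma~\ref{Lf}. We have $|E_\beta(s,y)|\le C\|\beta\|_\infty(|s|+y)$ and $|m_\beta|\le C\|\beta\|_\infty$. Recall also that $\nabla\ell=\boldsymbol 0$ a.e.\ on the preimage of a null set. By dominated convergence,
\begin{equation}\label{cont}
\cD_{\beta_j}(\phi)\to\cD_\beta(\phi)\quad\text{if }\sup_j\|\beta_j\|_{W^{1,\infty}}<\infty\text{ and }\beta_j\to\beta,\ \beta_j'\to\beta'\text{ a.e.}
\end{equation}

\begin{lem}\label{Lren}
If $\beta\in W^{1,\infty}(\R)$ is nonnegative and monotone, then $\cD_\beta\ge0$.
\end{lem}

\begin{proof}
By \eqref{cont} we may assume that $\beta$ is smooth and that $\supp\beta'\subset(-k,k)$. Let $h:=T_k(\ell)$ and $h_0:=T_k(\ell_0)$. Take $z=z_\eps$ from Lemma~\ref{Lreg}, with the sign $+$ if $\beta$ is nondecreasing and the sign $-$ otherwise. Define
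\[
\Gamma(s,\eta,f):=\beta(s)\eta+m_\beta(s)f+\int_0^s\beta-s\beta(s).
\]
A direct computation gives
\begin{equation}\label{Gam}
\p_s\Gamma(s,\eta,f)=\beta'(s)\big(\eta-N(s,f)\big),\qquad \Gamma(h,\eta,f)=\Gamma(\ell,\eta,f)=E_\beta(\ell,f).
\end{equation}

Let $\phi\ge0$ be a test function. We test \eqref{wmu} by $\phi\beta(z)$, the equation $\Dt f=R$ by $\phi m_\beta(z)$, and the trivial equation $\Dt1=0$ by $\phi\,(\int_0^z\beta-z\beta(z))$. The sum is
\begin{multline}\label{ztest}
-\int_{\Omega_T}\Gamma(z,\eta,f)\Dt\phi-\int_\Omega\Gamma(z(0),\eta_0,f_0)\phi(0)+\int_{\Omega_T}\kappa(\theta)\nabla\ell\cdot\nabla(\phi\beta(z))\\
-\int_{\Omega_T}\phi\big(\beta(z)\xi+m_\beta(z)R\big)\ \ge\ \int_{\Omega_T}\phi\,Y_\eps\,\Dt z,
\end{multline}
where $Y_\eps:=\beta'(z)\big(N(\ell,f)-N(z,f)\big)$.

The function $N(\cdot,f)$ is increasing and $(\ell-z)(h-z)\ge0$. Hence $\pm Y_\eps(h-z)\ge0$, and by \eqref{Dz} the right-hand side of \eqref{ztest} is at least $\int_{\Omega_T}\phi Y_\eps G_\eps$. Next, $|Y_\eps|\le C(1+|\ell|+f)\in L^2_{t,x}$, and $Y_\eps$ converges in measure to $\beta'(h)(N(\ell,f)-N(h,f))=0$. So $Y_\eps\to0$ in $L^2_{t,x}$, and the lower limit of the right-hand side is nonnegative.

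On the left-hand side, $\Gamma(z,\eta,f)\to E_\beta(\ell,f)$ in $L^2_{t,x}$ and $\beta(z)\rightharpoonup\beta(\ell)$ in $L^2_tW^{1,2}_x$. Also $\beta(z)\to\beta(\ell)$ and $m_\beta(z)\to m_\beta(\ell)$ boundedly in measure. Finally we consider the initial term. If $\beta$ is nondecreasing, then $\Gamma(z(0),\eta_0,f_0)\to E_\beta(\ell_0,f_0)$ in $L^1_x$. If $\beta$ is nonincreasing, then \eqref{Gam} shows that $\Gamma(\cdot,\eta_0,f_0)$ is minimal at $\ell_0$, so $\Gamma(z(0),\eta_0,f_0)\ge E_\beta(\ell_0,f_0)$. In both cases $\cD_\beta(\phi)\ge0$.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}

For $k>0$ let $\beta_k(s):=\min\{\exp s,k\}$. Then
\[
\kappa(\theta)\beta_k'(\ell)|\nabla\ell|^2-\beta_k(\ell)\xi\le-\min\{1,k/\theta\}\,\sigma .
\]
Since $a'(s)\exp s=\frac{\diff}{\diff s}\omega(\exp s)$, as $k\to\infty$ we have
\[
E_{\beta_k}(\ell,f)\to e-1-\omega(1)f,\qquad m_{\beta_k}(\ell)\to g(\theta)-\omega(1),\qquad \beta_k(\ell)\nabla\ell\to\nabla\theta .
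\]
These sequences are dominated by $\theta+1+g_\infty f$, by $2g_\infty$ and by $|\nabla\theta|$, respectively. Using $\Dt f=R$ and $\sigma+g(\theta)R=\bS:\nabla\bv$, we obtain $\limsup_{k\to\infty}\cD_{\beta_k}(\phi)\le\mm(\phi)$ for $\phi\ge0$. For $0<\tau<k$, Lemma~\ref{Lren} applies to both $\beta_\tau$ and $\beta_k-\beta_\tau$. Therefore
\[
0\le\cD_{\beta_\tau}\le\mm\qquad\text{for all }\tau>0 .
\]
In particular, $\mm$ is a nonnegative Radon measure.

The function $\gamma_\tau:=1-\beta_\tau/\tau$ is nonnegative and nonincreasing, so $\cD_{\gamma_\tau}$ is a nonnegative measure as well. By linearity,
\[
\mu=\cD_{\gamma_\tau}+\tau^{-1}\cD_{\beta_\tau}\le\cD_{\gamma_\tau}+\tau^{-1}\mm .
\]
We have $|\gamma_\tau|,|\gamma_\tau'|\le1$, and $\gamma_\tau=0$ on $(\ln\tau,\infty)$. By \eqref{cont}, $\cD_{\gamma_\tau}(\phi)\to0$ as $\tau\to0_+$. Now let $A\subset[0,t]\times\overline\Omega$ be a Borel set with $t<T$ and $\mm(A)=0$. For a test function $\phi\ge\one_A$ we get $\mu(A)\le\cD_{\gamma_\tau}(\phi)\to0$. Hence $\mu\ll\mm$.

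Testing $\mm$ by functions of time gives \eqref{mass}. If $\bv\in L^4_{t,x}$, which is automatic for $d=2$, then $\p_t\bv\in L^2_tV^*$ and $\bv$ is an admissible test function in \eqref{wv}. Thus $\mathcal K=0$. Now \eqref{wE} and \eqref{mass} force $\mm=0$ and $\cE=\cE_0$, and then $\mu=0$. \qed

\section{Existence of weak solutions}\label{S4}

\begin{thm}\label{T2}
Let $d\in\{2,3\}$. There exists a weak solution such that $\cE(t)=\cE_0$ for a.a.\ $t\in(0,T)$.
\end{thm}

\subsection{The approximate problem}

For integers $n\ge C_1$ we put $\delta_n:=\min\{\delta,n\}$ and introduce three operators.

First, $J_nu:=(\rho_{1/n}*u)|_\Omega$. This is a symmetric contraction on $L^2_x$. Its commutator with multiplication by a Lipschitz function has norm $O(1/n)$.

Second, let $\{\boldsymbol e_j\}$ be an orthonormal basis of $H$ made of eigenfunctions of the Stokes operator. Choose smooth, compactly supported, solenoidal $\boldsymbol e_j^n$ with $\|\boldsymbol e_j^n-\boldsymbol e_j\|_V\le n^{-2}$, and put $P_n\bv:=\sum_{j\le n}(\bv,\boldsymbol e_j)_H\,\boldsymbol e^n_j$. The operators $P_n$ are uniformly bounded on $H$ and on $V$, and they converge strongly to the identity.

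Third, divide $\Omega$ into finitely many sets $\Omega_j$ of positive measure and diameter at most $1/n$, and put
\[
M_nu(t,x):=\frac{n}{|\Omega_j|}\int_{\max\{0,t-1/n\}}^t\int_{\Omega_j}u\qquad\text{for }x\in\Omega_j .
\]
The operator $M_n$ is positive and maps $L^1_{t,x}$ boundedly into $L^\infty_{t,x}$. It is a contraction on $L^1_{t,x}$ and converges there strongly to the identity. Its adjoint satisfies $M_n^*\phi\to\phi$ uniformly for $\phi\in\mathcal C_c([0,T)\times\overline\Omega)$.

Let $\F_0^n:=\F_0$ where $|\F_0|+|\F_0^{-1}|\le n$, and $\F^n_0:=\I$ elsewhere. Let $\theta_0^n$ be positive Lipschitz functions on $\overline\Omega$ such that $\theta_0^n\to\theta_0$ and $\ln\theta_0^n\to\ln\theta_0$ in $L^1_x$. Then $f_0^n,e_0^n,\eta_0^n$ converge in $L^1_x$ to $f_0,e_0,\eta_0$. With the abbreviations
\begin{gather*}
\bb_n:=P_n\bv_n,\qquad \bL_n:=J_n\nabla\bv_n,\qquad \bS_n:=2\nu(\theta_n)\D\bv_n+J_n\big(2g(\theta_n)(\B_n-\I)\big),\\
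R_n:=2(\B_n-\I):\bL_n-\delta_n(\theta_n)|\B_n-\I|^2,\\
\sigma_n:=M_n\big(2\nu(\theta_n)|\D\bv_n|^2\big)+g(\theta_n)\delta_n(\theta_n)|\B_n-\I|^2,
\end{gather*}
we look for a solution of
\begin{gather}
\langle\p_t\bv_n,\bphi\rangle+\int_\Omega\big((\bb_n\cdot\nabla)\bv_n\cdot\bphi+\bS_n:\nabla\bphi\big)=0\qquad\text{for all }\bphi\in V,\label{av}\\
\p_t\F_n+\bb_n\cdot\nabla\F_n=\bL_n\F_n-\tfrac12\delta_n(\theta_n)(\B_n-\I)\F_n,\label{aF}\\
\big(1+\omega'(\theta_n)f_n\big)(\p_t\theta_n+\bb_n\cdot\nabla\theta_n)-\DIV(\kappa(\theta_n)\nabla\theta_n)=\sigma_n+\theta_ng'(\theta_n)R_n,\label{ath}
\end{gather}
with the no-flux condition and the data $(\bv_0,\F_0^n,\theta_0^n)$.

\begin{lem}\label{Lapp}
Problem \eqref{av}--\eqref{ath} has a solution with $\bv_n\in L^2_tV\cap W^{1,2}_tV^*$ and $\theta_n\in W^{1,2}(\Omega_T)$, such that $\F_n$, $\F_n^{-1}$, $\theta_n$ and $\theta_n^{-1}$ are bounded.
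\end{lem}

Before the proof, we record the identities satisfied by such a solution. We have $\tr\bL_n=0$, and the chain rule is valid along the flow of the smooth field $\bb_n$. Writing $\Dt^n$ for $\Dt$ with $\bv$ replaced by $\bb_n$, we get
\begin{equation}\label{aid}
\begin{gathered}
\Dt^nf_n=R_n,\qquad \Dt^ne_n-\DIV(\kappa(\theta_n)\nabla\theta_n)=\sigma_n+g(\theta_n)R_n,\\
\Dt^n\eta_n-\DIV(\kappa(\theta_n)\nabla\ln\theta_n)=\xi_n:=\kappa(\theta_n)|\nabla\ln\theta_n|^2+\sigma_n/\theta_n .
\end{gathered}
\end{equation}
Testing \eqref{av} by $\bv_n$ and adding the integrated equation for $e_n$ gives
\begin{equation}\label{aE}
0\le\cE_0^n-\int_\Omega\big(\tfrac12|\bv_n|^2+e_n\big)(t)\le\int_{\max\{0,t-1/n\}}^t\int_\Omega2\nu(\theta_n)|\D\bv_n|^2 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{Lapp}]
We drop the index $n$ from the unknowns and use Schauder's theorem. Fix $\lambda$ with $\lambda^2>2\cE_0^n$, and let $k>0$. The constants $C_n$ below do not depend on $k$. Given $(\bar\bv,\bar\theta)\in L^2_tH\times L^2_{t,x}$, put
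\[
\hat\bv:=\bar\bv\min\{1,\lambda/\|\bar\bv(t)\|_H\},\quad \hat\theta:=T_k(\bar\theta_+),\quad \bb:=P_n\hat\bv,\quad \bL:=\nabla(\rho_{1/n}*\hat\bv).
\]
We solve three problems in turn.

First we solve \eqref{aF}, with coefficients $\bb$, $\bL$ and $\delta_n(\hat\theta)$, by characteristics. The equations for $\tr\B$ and $\tr\B^{-1}$ give $|\F|+|\F^{-1}|\le C_n$.

Next we solve the linear problem \eqref{av}, with $\bb$, $\hat\theta$ and this $\F$. Its solution $\bv$ is bounded by $C_n$ in $L^2_tV\cap W^{1,2}_tV^*$.

Finally, let $G$ be the right-hand side of \eqref{ath}, evaluated with $\hat\theta$, $\bL$, $\F$ and $\bv$. It equals
\[
G=M_n\big(2\nu(\hat\theta)|\D\bv|^2\big)+2\hat\theta g'(\hat\theta)(\B-\I):\bL+\omega(\hat\theta)\delta_n(\hat\theta)|\B-\I|^2,
\]
so $-C_n\hat\theta\le G\le C_n$. The function $c:=(1+\omega'(\hat\theta)f)/\kappa(\hat\theta)$ is bounded, and $c\ge1/C_2$. Lemma~\ref{Apar} provides the solution of the Neumann problem
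\[
c(\p_tw+\bb\cdot\nabla w)-\Delta w=G,\qquad w(0)=\int_0^{\theta_0^n}\kappa .
\]
We define $\theta$ by $w=\int_0^\theta\kappa$, where $\kappa(s):=\kappa(0)$ for $s<0$.

The map $(\bar\bv,\bar\theta)\mapsto(\bv,\theta)$ has relatively compact range, by the Aubin--Lions lemma. It is also continuous. Indeed, if the arguments converge, then the volume-preserving flows of $\bb$ converge uniformly, and so $\F$ converges boundedly in measure. The energy estimate for differences then gives the convergence of $\bv$ in $L^2_tV$. Consequently $c$ and $G$ converge boundedly in measure, and Lemma~\ref{Apar}, applied to differences, gives the convergence of $w$. Hence there is a fixed point.

It remains to remove the truncations. Comparison with $\max w(0)+C_2C_nt$ gives $\theta\le C_n$, and we choose $k$ larger than this bound. At the fixed point $G\ge-\alpha w$, where $\alpha:=C_nC_1^{-1}\one_{\{w>0\}}$. Comparison with $\min w(0)\exp(-C_2C_nt/C_1)$ then bounds $\theta$ away from zero. Thus $\hat\theta=\theta$. As long as $\|\bv(t)\|_H\le\lambda$ we have $\hat\bv=\bv$, and \eqref{aE} gives $\|\bv(t)\|_H^2\le2\cE^n_0<\lambda^2$. Since $\bv\in\mathcal C([0,T];H)$, it follows that $\hat\bv=\bv$ on $[0,T]$.
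\end{proof}

\subsection{Estimates independent of \texorpdfstring{$n$}{n}}

Inequality \eqref{aE} bounds $\bv_n$ in $L^\infty_tH$ and $\theta_n$ in $L^\infty_tL^1_x$. We integrate the entropy identity in \eqref{aid} and use $\eta_n\le\ln\theta_n\le\theta_n$. Together with Poincar\'e's inequality this gives
\begin{equation}\label{e1}
\|\xi_n\|_{L^1_{t,x}}+\|\ln\theta_n\|_{L^\infty_tL^1_x}+\|\ln\theta_n\|_{L^2_tW^{1,2}_x}\le C .
\end{equation}

Next we add $g_\infty$ times the equation for $f_n$ to the balance of kinetic energy:
\begin{multline*}
\int_\Omega\big(\tfrac12|\bv_n|^2+g_\infty f_n\big)(t)+\int_0^t\!\!\int_\Omega\big(2\nu(\theta_n)|\D\bv_n|^2+g_\infty\delta_n(\theta_n)|\B_n-\I|^2\big)\\
\le C+2\int_0^t\!\!\int_\Omega(g_\infty-g(\theta_n))(\B_n-\I):\bL_n .
\end{multline*}
Since $\|\bL_n\|^2_{L^2_x}\le2\|\D\bv_n\|^2_{L^2_x}$, the last term is at most
\[
\int_0^t\!\!\int_\Omega\Big(C_1|\D\bv_n|^2+\frac2{C_1}(g_\infty-g(\theta_n))^2|\B_n-\I|^2\Big).
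\]
Choose $k>0$ with $4(g_\infty-g(k))^2\le C_1^2g_\infty$. On $\{\theta_n\ge k\}$ the second term is absorbed by the left-hand side. On $\{\theta_n<k\}$ we have $g(\theta_n)/\theta_n\ge g(k)/k$, and so $|\B_n-\I|^2\le C\xi_n$. Using also \eqref{fL2}, whose proof applies to \eqref{aF}, we obtain
\begin{equation}\label{e2}
\|\bv_n\|_{L^2_tV}+\|\F_n\|_{L^\infty_tL^2_x}+\big\|\delta_n(\theta_n)|\B_n-\I|^2\big\|_{L^1_{t,x}}+\|f_n\|_{L^2_{t,x}}\le C .
\end{equation}
In particular, $R_n$ and $\sigma_n$ are bounded in $L^1_{t,x}$, $\F_n$ in $L^4_{t,x}$, $\bS_n$ in $L^2_{t,x}$, and $\p_t\bv_n$ in $L^{4/3}_tV^*$.

Now let $s\in(0,1)$, $b(\theta):=(1+\theta)^{-s}$ and $\omega_s(\theta):=\int_0^\theta b\,\omega'\in[0,g_\infty]$. Multiplying \eqref{ath} by $b(\theta_n)$ gives
\begin{multline*}
\frac{\diff}{\diff t}\int_\Omega\Big(\int_0^{\theta_n}b+\omega_s(\theta_n)f_n\Big)=s\int_\Omega\frac{\kappa(\theta_n)|\nabla\theta_n|^2}{(1+\theta_n)^{1+s}}\\
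+\int_\Omega\Big(b(\theta_n)\sigma_n+\big(b(\theta_n)\theta_ng'(\theta_n)+\omega_s(\theta_n)\big)R_n\Big).
\end{multline*}
Hence $\nabla(1+\theta_n)^{(1-s)/2}$ is bounded in $L^2_{t,x}$ for each $s\in(0,1)$. The Gagliardo--Nirenberg and H\"older inequalities then yield, as in \cite{BG89},
\begin{equation}\label{e3}
\|\theta_n\|_{L^p_{t,x}}\le C_p\ \text{ for }p<\tfrac{d+2}d,\qquad \|\nabla\theta_n\|_{L^p_{t,x}}\le C_p\ \text{ for }p<\tfrac{d+2}{d+1}.
\end{equation}
By \eqref{coef}, $\delta_n(\theta_n)$ is bounded in $L^p_{t,x}$ for some $p>1$. Therefore $\delta_n(\theta_n)(1+|\F_n|^4)$ is bounded in $L^1_{t,x}$. By H\"older's inequality, the right-hand side of \eqref{aF} is equi-integrable.

From now on we pass to subsequences without relabelling them. We obtain
\begin{equation}\label{cv}
\begin{gathered}
\bv_n\rightharpoonup\bv\ \text{ in }L^2_tV,\qquad \bv_n,\bb_n\to\bv\ \text{ in }L^p_{t,x}\text{ for }p<\tfrac{10}3,\\
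\F_n\rightharpoonup\F\ \text{ in }L^4_{t,x},\qquad \bL_n\rightharpoonup\nabla\bv\ \text{ and }\ \bS_n\rightharpoonup\overline\bS\ \text{ in }L^2_{t,x}.
\end{gathered}
\end{equation}
Identity \eqref{wv} holds with $\overline\bS$ in place of $\bS$.

\subsection{Strong convergence of the temperature}

As in \cite{BW25}, we use the div--curl lemma. Bars denote weak limits. The space-time fields $(f_n,f_n\bb_n)$ and $(e_n,e_n\bb_n-\kappa(\theta_n)\nabla\theta_n)$ are bounded in $L^p_{t,x}$ for some $p>1$. By \eqref{aid}, their divergences are bounded in $L^1_{t,x}$. If $\gamma$ is Lipschitz and constant for large arguments, then $(\gamma(\theta_n),\boldsymbol 0)$ is bounded, and its curl is bounded in $L^2_{t,x}$ by \eqref{e1}. Lemma~\ref{Adc} gives
\[
\overline{f\gamma(\theta)}=\overline f\;\overline{\gamma(\theta)},\qquad \overline{e\gamma(\theta)}=\overline e\;\overline{\gamma(\theta)} .
\]
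By uniform approximation, these identities hold for all continuous $\gamma$ with a finite limit at infinity. Let $\gamma(s):=s/(1+s)$. We apply the second identity to $\gamma$, and the first one to $\omega$ and to $\omega\gamma$. This leads to
\[
\Big(\overline{\theta\gamma(\theta)}-\overline\theta\;\overline{\gamma(\theta)}\Big)+\overline f\,\Big(\overline{\omega(\theta)\gamma(\theta)}-\overline{\omega(\theta)}\;\overline{\gamma(\theta)}\Big)=0 .
\]
Each bracket is the covariance of two nondecreasing functions with respect to the Young measure of $\theta_n$, so it is nonnegative. The first bracket vanishes only for a Dirac measure. Therefore $\theta_n\to\theta$ a.e.\ and in $L^p_{t,x}$ for $p<\frac{d+2}d$. By \eqref{e1} and Fatou's lemma, $\theta>0$ a.e.

\subsection{Strong convergence of \texorpdfstring{$\F_n$}{Fn}}

Let $\langle\cdot\rangle$ denote integration with respect to the Young measure generated by $(\F_n,\nabla\bv_n,\bL_n)$, and call the corresponding variables $(\A,\X,\bL)$. We set
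\[
\A':=\A-\F,\qquad \X':=\X-\nabla\bv,\qquad \bL':=\bL-\nabla\bv .
\]
All three have mean zero. By lower semicontinuity, $\delta(\theta)\langle1+|\A|^4\rangle$ and $\langle|\X|^2+|\bL|^2\rangle$ are integrable. The next lemma is a variant of \cite[Theorem~1.7]{BLM25} that allows for the operator $J_n$.

\begin{lem}\label{Lflux}
Almost everywhere in $\Omega_T$,
\[
\langle|\bL'|^2\rangle\le\langle|\X'|^2\rangle,\qquad \nu(\theta)\langle|\X'|^2\rangle+2g(\theta)\langle\A\A^T:\bL'\rangle=0 .
\]
\end{lem}

\begin{proof}
The difference $\bu_n:=\bv_n-\bv$ solves the Stokes system in $\Omega_T$ with the right-hand side $\DIV(\G_n+\mathbb H_n)$, where
\[
\G_n:=\bS_n-\overline\bS-\nabla\bu_n\rightharpoonup0\ \text{ in }L^2_{t,x},\qquad \mathbb H_n:=\bv\otimes\bv-\bv_n\otimes\bb_n\to0\ \text{ in }L^{3/2}_{t,x}.
\]
Along a subsequence, we can choose $k_n\to\infty$ so slowly that $\G_n^1:=\G_n\one_{\{|\G_n|\le k_n\}}$ has equi-integrable square; cf.\ \cite{FMP98}. Then $\G_n-\G_n^1\to0$ in $L^{3/2}_{t,x}$. Let $\bz_n$ and $\by_n$ solve the Stokes system in $(0,T)\times\R^d$, with zero initial values and the right-hand sides $\DIV\G_n^1$ and $\DIV(\G_n-\G_n^1+\mathbb H_n)$.

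By Lemma~\ref{Ast}(i), $\by_n\to\boldsymbol 0$ in $L^{3/2}_tW^{1,3/2}_x$. Also $\bz_n\rightharpoonup\boldsymbol 0$ in $L^2_tW^{1,2}_x$, the pressure of $\bz_n$ is bounded in $L^2$, and $\bz_n\to\boldsymbol 0$ in $L^2_{t,x}$ by the Aubin--Lions lemma. Moreover, $|\nabla\bz_n|^2$ is equi-integrable. To see this, split $\G^1_n$ into a part bounded in $L^4$ and a part that is uniformly small in $L^2$.

The remainder $\bu_n-\bz_n-\by_n$ is solenoidal and tends to zero in $L^{3/2}_{t,x}$, and its vorticity solves the heat equation in $\Omega_T$. By interior estimates for the heat and Laplace equations, its gradient tends to zero in $L^{3/2}_{\rm loc}(\Omega_T)$. Consequently
\begin{equation}\label{close}
\nabla\bz_n-(\nabla\bv_n-\nabla\bv)\to0,\qquad J_n\nabla\bz_n-(\bL_n-\nabla\bv)\to0\qquad\text{in }L^{3/2}_{\rm loc}(\Omega_T).
\end{equation}
Since $|J_n\nabla\bz_n|^2\le J_n|\nabla\bz_n|^2$, the first claim follows.

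Let $\phi\in\mathcal C_c^\infty(\Omega_T)$. As $\DIV\bz_n=0$, integration by parts gives $\int\phi\,\nabla\bz_n:(\nabla\bz_n)^T\to0$. This means that $2\langle|\X'_{\rm sym}|^2\rangle=\langle|\X'|^2\rangle$. Testing the equation for $\bz_n$ by $\phi\bz_n$ gives $\int\phi(\nabla\bz_n+\G_n^1):\nabla\bz_n\to0$. The difference between $\nabla\bz_n+\G_n^1$ and $\bS_n-\overline\bS$ is bounded in $L^2$ and tends to zero in measure. By equi-integrability, $\int\phi\,\bS_n:\nabla\bz_n\to0$. Moving $J_n$ to the second factor, we get
\[
\int_{\Omega_T}\phi\,\big(2\nu(\theta_n)\D\bv_n:\nabla\bz_n+2g(\theta_n)(\B_n-\I):J_n\nabla\bz_n\big)\to0 .
\]
The integrand is equi-integrable, so its limit is given by the Young measure. In view of \eqref{close}, this is the second claim.
\end{proof}

Put $\mathcal R:=\bL\A-\frac12\delta(\theta)(\A\A^T-\I)\A$. The right-hand side of \eqref{aF} is equi-integrable. Hence
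\[
\Dt\langle\Phi(\A)\rangle=\langle\Phi'(\A):\mathcal R\rangle,\qquad\text{with initial value }\Phi(\F_0),
\]
for every $\Phi\in\mathcal C^1$ with bounded gradient. In particular $\Dt\F=\langle\mathcal R\rangle$. Taking $\Phi(\A)=2k\big(\sqrt{k^2+|\A|^2}-k\big)$ and letting $k\to\infty$, we get $\Dt\langle|\A|^2\rangle=2\langle\A:\mathcal R\rangle$ by dominated convergence.

By Lemma~\ref{Atr}, the variance $Y:=\langle|\A'|^2\rangle=\langle|\A|^2\rangle-|\F|^2$ is absolutely continuous along almost every trajectory, with $Y(0)=0$ and $\dot Y=2\langle\A':\mathcal R\rangle$. The map $\A\mapsto\A\A^T\A$ is the gradient of the convex function $\frac14|\A\A^T|^2$, so $\langle\A':\A\A^T\A\rangle\ge0$. Furthermore, by Lemma~\ref{Lflux},
\begin{align*}
\langle\A':\bL\A\rangle&=\langle\A':\nabla\bv\,\A'\rangle+\langle\A\A^T:\bL'\rangle-\langle\F:\bL'\A'\rangle\\
&\le|\nabla\bv|Y-\frac{C_1}{2g_\infty}\langle|\bL'|^2\rangle+|\F|\langle|\bL'|^2\rangle^{1/2}Y^{1/2}\le\big(|\nabla\bv|+C|\F|^2\big)Y .
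\end{align*}
Thus $\dot Y\le C(|\nabla\bv|+|\F|^2+\delta(\theta))Y$. The coefficient is integrable along almost every trajectory, so $Y=0$ by Gr\"onwall's lemma. Lemma~\ref{Lflux} then gives $\langle|\X'|^2\rangle=0$. Therefore $\F_n\to\F$ and $\nabla\bv_n\to\nabla\bv$ a.e.

\subsection{Passage to the limit}

We now have $\overline\bS=\bS$, and \eqref{wv} and \eqref{wF} follow. By Lemma~\ref{Lf}, $\det\F>0$. Hence $f_n\to f$ and $\eta_n\to\eta$ a.e., and by \eqref{e1} and \eqref{e2} also in $L^p_{t,x}$ for $p<2$. Similarly $e_n\to e$ in $L^p_{t,x}$ for $p<\frac{d+2}d$.

For each $k$, the sequence $M_nT_k(2\nu(\theta_n)|\D\bv_n|^2)$ converges in $L^1_{t,x}$ to $T_k(2\nu(\theta)|\D\bv|^2)$. So $\liminf\sigma_n\ge\sigma$ a.e.\ along a subsequence. Fatou's lemma and weak lower semicontinuity turn the last identity in \eqref{aid} into \eqref{wmu}. The right-hand side of \eqref{aE} is $O(1/n)$ in $L^1(0,T)$, so $\cE=\cE_0$ a.e. The regularity required in Definition~\ref{D} follows from the uniform estimates. This proves Theorem~\ref{T2}. \qed

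\medskip
We record one more fact. The properties of $M_n^*$ and $J_n$ show that $\sigma_n+g(\theta_n)R_n-\bS_n:\nabla\bv_n$ tends to zero when tested by $\phi\in\mathcal C^1_c([0,T)\times\overline\Omega)$. Letting $n\to\infty$ in the equation for $e_n$, we thus obtain
\begin{equation}\label{mlim}
\mm(\phi)=\lim_{n\to\infty}\int_{\Omega_T}\phi\,\bS_n:\nabla\bv_n-\int_{\Omega_T}\phi\,\bS:\nabla\bv .
\end{equation}

\section{The entropy equality in three dimensions}\label{S5}

\begin{thm}\label{T3}
Let $d=3$ and let $\p\Omega$ be of class $\mathcal C^{2,\gamma}$ with $\gamma>0$. Then the solution constructed in Section~\ref{S4} satisfies $\mu=0$ on $[0,T)\times\overline\Omega$. The measure $\mm$ is carried by a set of Hausdorff dimension at most $5/3$ with respect to the metric $|t-t'|^{1/2}+|x-x'|$.
\end{thm}

Fix $s\in(\frac53,2)$ and $A:=[t_1,t_2]\times\overline\Omega$ with $0<t_1<t_2<T$. Let $Z_r\subset A$ be Borel sets, defined for small $r>0$. We call this family \emph{thin} if each $Z_r$ is covered by at most $Cr^{-s}$ cylinders of the form $(t-r^2,t+r^2)\times B_{4r}(x)$. The theorem rests on two lemmas.

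\begin{lem}\label{Lm}
There is a thin family such that $\mm(A\setminus Z_r)\to0$ as $r\to0_+$.
\end{lem}

\begin{lem}\label{Lmu}
For every thin family, $\mu(Z_r)\to0$ as $r\to0_+$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{T3}]
Take the family from Lemma~\ref{Lm}. Since $\mu\ll\mm$ and $\mu(A)<\infty$, we have $\mu(A\setminus Z_r)\to0$. By Lemma~\ref{Lmu}, $\mu(A)=0$. Next, $\bv$ is weakly continuous in $H$, so $\limsup_{t\to0_+}\mathcal K(t)\le0$. By \eqref{mass}, the set $\{0\}\times\overline\Omega$ is null for $\mm$, and hence for $\mu$. Thus $\mu=0$.

Now choose $r_j\le2^{-j}$ with $\mm(A\setminus Z_{r_j})\le2^{-j}$. The restriction of $\mm$ to $A$ is carried by $\bigcup_i\bigcap_{j\ge i}Z_{r_j}$, which has dimension at most $s$. It remains to intersect these sets along a sequence $s\to\frac53$ and to exhaust $(0,T)$.
\end{proof}

\subsection{A local formula for the defect}

We split $\bv_n=\bw_n+\by_n$. Here $\by_n$ solves the Stokes system in $\Omega$ with the no-slip condition, zero initial value and the force $-(\bb_n\cdot\nabla)\bv_n$. This force is bounded in $L^{5/4}_{t,x}$. By Lemma~\ref{Ast}(ii), so is $\p_t\by_n$. For fixed $n$ we even have $\p_t\by_n\in L^2_{t,x}$. The function $\bw_n$ solves the Stokes system with the initial value $\bv_0$ and the force $\DIV(\bS_n-\nabla\bv_n)$. It is therefore bounded in
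\[
L^2_tV\cap W^{1,2}_tV^*\hookrightarrow L^\infty_tH\cap W^{1/2,2}_tH .
\]
Along a subsequence, $\bw_n\to\bw$ and $\by_n\to\by$ strongly in $L^2_{t,x}$. By boundedness in $L^\infty_tH$, they also converge in $L^5_tL^2_x$. The limits belong to $L^2_tV$.

For small $r$ we consider cylinders $Q=I\times U$, where $I=(t_0-r^2,t_0+r^2)\subset(0,T)$ and $U=B\cap\Omega$. The ball $B$ is either $B_r(x_0)\subset\Omega$ (\emph{interior case}) or $B_{4r}(x_0)$ with $x_0\in\p\Omega$ (\emph{boundary case}). In both cases $U$ is star-shaped with respect to a ball of radius $r/2$. Let $\chi\in\mathcal C_c^\infty(I)$ and $\psi\in\mathcal C_c^\infty(B)$ be rescalings of fixed cut-off functions, equal to one on the concentric interval and ball of half the size. We fix a finite family of such cylinders, with overlap bounded independently of $r$, such that the sets $\{\chi\psi=1\}$ cover $A$.

Let $K\ba$ be the image of $\nabla\psi\cdot\ba$, minus its mean over $U$, under the Bogovski\u{\i} operator of $U$; see Lemma~\ref{Abog}. Then $K\colon L^p(U)\to W^{1,p}_0(U)$ for $1<p<\infty$. In particular, $K$ maps $L^{5/4}(U)$ into $L^2(U)$ and $L^2(U)$ into $L^5(U)$, and it is compact on $L^2(U)$.

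In the interior case we subtract from $\bw_n,\bw$ the mean of $\bw$ over $Q$, and from $\by_n,\by$ the mean of $\by$ over $Q$, without changing the notation. In the boundary case we subtract nothing. Put $\bu_n:=\bw_n+\by_n$ and $\bu:=\bw+\by$. Then $\bv_n-\bu_n$ is a constant vector and $\psi\bu_n\in W^{1,2}_0(U)$. Hence $\chi(\psi\bu_n-K\bu_n)\in L^2_tV$ is an admissible test function in \eqref{av}.

By the duality between $W^{-1/2,2}$ and $W^{1/2,2}$ in time, the form $\mathcal A(\ba,\ba'):=\int_Q\chi\,\p_t\ba\cdot K\ba'$ extends to $W^{1/2,2}(I;L^2(U))$, with
\begin{equation}\label{Abd}
|\mathcal A(\ba,\ba')|\le C_r\|\ba\|_{W^{1/2,2}(I;L^2(U))}\|K\ba'\|_{W^{1/2,2}(I;L^2(U))} .
\end{equation}
Define
\[
\mathcal T(\bw,\by):=\mathcal A(\bw,\bw)-\int_Q\bw\cdot\p_t(\chi K\by)+\int_Q\chi\,\p_t\by\cdot K(\bw+\by).
\]
For functions that are smooth in time, this equals $\int_Q\chi\,\p_t\bu\cdot K\bu$. Mollifying in time, we therefore find
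\[
\int_I\langle\p_t\bv_n,\chi(\psi\bu_n-K\bu_n)\rangle=-\frac12\int_Q\chi'\psi|\bu_n|^2-\mathcal T(\bw_n,\by_n).
\]

We claim that $\mathcal T(\bw_n,\by_n)\to\mathcal T(\bw,\by)$. For the last two terms this follows from the strong convergence in $L^5_tL^2_x$, the weak convergence of $\p_t\by_n$ in $L^{5/4}_{t,x}$, and the mapping properties of $K$. For the first term, compactness of $K$ gives, for each $\eps>0$,
\[
\|K\ba\|_{L^2(U)}\le\eps\|\ba\|_H+C_\eps\|\ba\|_{V^*}\qquad\text{for }\ba\in H .
\]
The sequence $\bw_n-\bw$ is bounded in $W^{1/2,2}_tH$, and by interpolation it tends to zero in $W^{1/2,2}_tV^*$. So $K\bw_n\to K\bw$ strongly in $W^{1/2,2}(I;L^2(U))$, and the claim follows from \eqref{Abd}.

We now test \eqref{av} by $\chi(\psi\bu_n-K\bu_n)$ and use
\[
\int_U(\bb_n\cdot\nabla)\bv_n\cdot\psi\bu_n=-\frac12\int_U|\bu_n|^2\,\bb_n\cdot\nabla\psi .
\]
Apart from $\int_Q\chi\psi\,\bS_n:\nabla\bv_n$, every term converges to its natural limit, by \eqref{cv} and the facts above. With \eqref{mlim} we arrive at
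\begin{multline}\label{loc}
\mm(\chi\psi)=\frac12\int_Q\chi'\psi|\bu|^2+\mathcal T(\bw,\by)+\frac12\int_Q\chi|\bu|^2\,\bv\cdot\nabla\psi\\
+\int_Q\chi\,(\bv\cdot\nabla)\bv\cdot K\bu-\int_Q\chi\,(\bS-\bS_Q):\nabla(\psi\bu-K\bu).
\end{multline}
Here $\bS_Q$ is the mean of $\bS$ over $Q$. It could be inserted because $\psi\bu-K\bu\in W^{1,2}_0(U)$.

\subsection{Proof of Lemma~\ref{Lm}}

We first estimate the right-hand side of \eqref{loc} as if $r=1$. Put
\begin{gather*}
[\bw]_Q^2:=\int_I\int_I\frac{\|\bw(t)-\bw(t')\|^2_{L^2(U)}}{|t-t'|^2}\diff t\diff t',\\
\tau^2:=[\bw]_Q^2+\|\bS-\bS_Q\|^2_{L^2(Q)}+\|\p_t\by\|^2_{L^{5/4}(Q)}+\|(\bv\cdot\nabla)\bv\|^2_{L^{5/4}(Q)},\\
\Sigma^2:=\tau^2+\|\nabla\bw\|^2_{L^2(Q)}+\|\nabla\by\|^2_{L^2(Q)} .
\end{gather*}
Until we rescale, all norms are taken over $Q$. Let $\ba^\circ$ denote $\ba$ minus its time average over $I$. Then
\[
\|\bw^\circ\|_{W^{1/2,2}_tL^2_x}+\|\bw^\circ\|_{L^5_tL^2_x}+\|\by^\circ\|_{L^\infty_tL^{5/4}_x}\le C\tau .
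\]
The time averages of $\bw$ and $\by$ have zero mean over $U$ in the interior case, and they vanish on $B\cap\p\Omega$ in the boundary case. So Poincar\'e's inequality gives
\[
\|\bw\|_{L^2_tW^{1,2}_x}+\|\by\|_{L^2_tW^{1,2}_x}\le C\Sigma .
\]

The difference $\by(\cdot+h)-\by$ is bounded by $h^{7/10}\tau$ in $L^2_tL^{5/4}_x$ and by $C\Sigma$ in $L^2_tL^6_x$. By interpolation, its norm in $L^2_{t,x}$ is at most
\[
Ch^{7/19}\tau^{10/19}\Sigma^{9/19}\le Ch^{7/19}(\tau\Sigma)^{1/2}.
\]
Since $\frac7{19}>\frac3{10}$ and $W^{3/10,2}_tL^2_x\hookrightarrow L^5_tL^2_x$, we conclude that
\[
\|\bu^\circ\|_{L^5_tL^2_x}\le C(\tau\Sigma)^{1/2},\qquad \|\bu\|_{L^5_tL^2_x}+\|\bu\|_{L^2_tL^6_x}\le C\Sigma .
\]
The last two norms control the norm of $\bu$ in $L^{38/13}_{t,x}$, and hence in $L^{20/7}_{t,x}$.

We can now treat the five terms of \eqref{loc}. As $\int_I\chi'=0$, the first one equals $\frac12\int_Q\chi'\psi\,\bu^\circ\cdot(2\bu-\bu^\circ)$, which is at most $C\tau^{1/2}\Sigma^{3/2}$. The second one can be written as
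\[
\mathcal T(\bw,\by)=\mathcal A(\bw^\circ,\bw)-\int_Q\bw^\circ\cdot\p_t(\chi K\by)+\int_Q\chi\,\p_t\by\cdot K\bu .
\]
Since $\|\p_t(\chi K\by)\|_{L^{5/4}_tL^2_x}+\|K\bu\|_{L^5_{t,x}}\le C\Sigma$, it is at most $C\tau\Sigma$. The third term is at most $C\|\bv\|_{L^{10/3}}\Sigma^2$, and the last two are at most $C\tau\Sigma$. Altogether, the right-hand side of \eqref{loc} is bounded by
\begin{equation}\label{unit}
C\big(\tau^{1/2}\Sigma^{3/2}+\|\bv\|_{L^{10/3}(Q)}\Sigma^2\big).
\end{equation}
The constant is uniform over the rescaled sets $U$.

Return to a cylinder of size $r$, and put
\[
G_Q:=\int_Q\big(|\bv|^{10/3}+|\p_t\by|^{5/4}+|(\bv\cdot\nabla)\bv|^{5/4}\big),\qquad \lambda:=r^{(3s-5)/10}.
\]
Call $Q$ \emph{good} if $G_Q\le r^s$. Since $\sum_QG_Q\le C$, at most $Cr^{-s}$ cylinders are not good. Let $Z_r$ be the part of $A$ covered by their sets $\{\chi\psi=1\}$. This is a thin family.

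Let $Q$ be good. We replace $\bv$ by $r\bv(t_0+r^2t,x_0+rx)$, do the same with $\bw$ and $\by$, and replace $\bS$ by $r^2\bS(t_0+r^2t,x_0+rx)$. Every term on the right of \eqref{loc} is then divided by $r$. So are $[\bw]^2_Q$ and the squared $L^2$ norms in $\tau^2$ and $\Sigma^2$. The rescaled $L^{10/3}$ norm of $\bv$ is at most $(r^{-5/3}G_Q)^{3/10}\le\lambda$. Each rescaled squared $L^{5/4}$ norm is at most $r^{-2}G_Q^{8/5}\le r^{-1}\lambda^2G_Q$. By \eqref{unit},
\[
\mm(\chi\psi)\le C\big(\tau_Q^{1/2}\Sigma_Q^{3/2}+\lambda\Sigma_Q^2\big),
\]
where
\[
\tau_Q^2:=[\bw]_Q^2+\|\bS-\bS_Q\|^2_{L^2(Q)}+\lambda^2G_Q,\qquad \Sigma_Q^2:=\tau_Q^2+\int_Q\big(|\nabla\bw|^2+|\nabla\by|^2\big).
\]

Let $r\to0_+$. Then $\lambda\to0$, because $s>\frac53$. The sum $\sum_Q[\bw]_Q^2$ tends to zero, because it involves only times with $|t-t'|<2r^2$ and $\bw\in W^{1/2,2}_tH$. The sum $\sum_Q\|\bS-\bS_Q\|^2_{L^2(Q)}$ tends to zero, by the density of continuous functions in $L^2_{t,x}$. Thus $\sum_Q\tau_Q^2\to0$ and $\sum_Q\Sigma_Q^2\le C$. By H\"older's inequality,
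\[
\mm(A\setminus Z_r)\le\sum_{Q\text{ good}}\mm(\chi\psi)\to0 .\qed
\]

\subsection{Proof of Lemma~\ref{Lmu}}

Put $\bq:=\kappa(\theta)\nabla\ln\theta$. The test functions in \eqref{wmu} are unrestricted on $\p\Omega$. Therefore the zero extensions satisfy
\[
\p_t\eta+\DIV(\eta\bv)=\DIV\bq+\xi+\mu\qquad\text{in }(0,T)\times\R^3,
\]
with $\eta,\bq\in L^2$. Fix $\varphi\in\mathcal C^\infty_c(0,T)$ with $0\le\varphi\le1$ and $\varphi=1$ near $[t_1,t_2]$. We mollify the equation in space at scale $r$, and then in time at a scale $h(r)\le r^2$. Let $\eta_r,\bq_r,\mu_r$ be the mollified quantities. By Lemma~\ref{Atr}(i), if $h(r)$ is small enough, then on $\supp\varphi\times\R^3$
\begin{equation}\label{moll}
\Dt\eta_r=\DIV\bq_r+\xi_r+\mu_r,\qquad \xi_r\to\xi\ \text{ in }L^1,\qquad \|\DIV\bq_r\|_{L^2}\le C/r .
\end{equation}
Here $\xi_r$ includes the commutators.

Taking the maximum of cut-off functions for the covering cylinders, we obtain a Lipschitz function $\zeta$ with $0\le\zeta\le\varphi$ and
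\[
|\p_t\zeta|\le Cr^{-2},\qquad |\nabla\zeta|\le Cr^{-1},\qquad |\supp\zeta|\le Cr^{5-s}.
\]
We can arrange that $\zeta=1$ at all points within $r^2$ in time and $r$ in space of $Z_r$. Then $\mu(Z_r)\le\int\zeta\mu_r$. Since $s<2$,
\[
\|\Dt\zeta\|_{L^1}\le Cr^{3-s}+Cr^{-1+\frac7{10}(5-s)}\|\bv\|_{L^{10/3}_{t,x}}=o(r).
\]

Let $\hat\eta_r:=T_{1/r}(\eta_r)$, and let $E_r$ be the subset of $\supp\varphi\times\R^3$ on which $|\eta_r|>1/r$. As $\eta_r\to\eta$ in $L^2$, we have $|E_r|=o(r^2)$ and $\eta_r-\hat\eta_r\to0$ in $L^1$. We multiply \eqref{moll} by $\zeta(1-\one_{E_r})+\varphi\one_{E_r}$, which is at least $\zeta$, and integrate by parts. This gives
\[
\int\zeta\mu_r\le-\int\hat\eta_r\,\Dt\zeta-\int(\eta_r-\hat\eta_r)\varphi'+\int_{E_r\cup\,\supp\zeta}\big(|\xi_r|+|\DIV\bq_r|\big).
\]
The first term is at most $r^{-1}o(r)$, and the second tends to zero. The last integral is taken over a set of measure $o(r^2)$, so it tends to zero by \eqref{moll}. \qed

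\appendix

\section{Auxiliary results}

The first lemma is due to DiPerna and Lions \cite{DL89}. The equivalence in (ii) follows from (i) by mollification and a change of variables.

\begin{lem}\label{Atr}
Let $\bv\in L^2_tV$ and $u\in L^2_{t,x}$.
\begin{enumerate}
\item[(i)] $\bv\cdot\nabla(\rho_\eps*u)-\DIV(\rho_\eps*(u\bv))\to0$ in $L^1((0,T)\times\R^d)$ as $\eps\to0_+$.
\item[(ii)] There is a volume-preserving flow $X(t,\cdot)$ on $\Omega$ such that, for a.a.\ $y$, $X(\cdot,y)$ is an absolutely continuous integral curve of $\bv$ starting at $y$. For $b\in L^1_{t,x}$ and $u_0\in L^1_x$, the equation $\Dt u=b$ holds if and only if
\[
u(t,X(t,y))=u_0(y)+\int_0^tb(t',X(t',y))\diff t'\qquad\text{for a.a. }(t,y).
\]
\end{enumerate}
\end{lem}

\begin{lem}\label{Apar}
Let $c,\alpha,\bb\in L^\infty_{t,x}$ with $c\ge c_0>0$, and let $G\in L^2_{t,x}$ and $w_0\in W^{1,2}_x$. The Neumann problem
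\[
c(\p_tw+\bb\cdot\nabla w)-\Delta w+\alpha w=G,\qquad w(0)=w_0,
\]
has a unique solution in $W^{1,2}(\Omega_T)$. Its norm is at most $C(\|G\|_{L^2_{t,x}}+\|w_0\|_{W^{1,2}_x})$, where $C$ depends only on $T$, $c_0$ and the bounds on the coefficients. If $G\ge0$ and $w_0\ge0$, then $w\ge0$.
\end{lem}

\begin{proof}
Any such solution is square integrable in time with values in the domain of the Neumann Laplacian. Hence $-\int_\Omega\Delta w\,\p_tw=\frac12\frac{\diff}{\diff t}\|\nabla w\|^2_{L^2_x}$. Testing by $\p_tw$ and using Gr\"onwall's lemma gives the estimate, and the equation then bounds $\Delta w$ in $L^2_{t,x}$. Existence follows by the method of continuity, starting from the heat equation. For smooth $c$, nonnegativity follows on testing by $\min\{w,0\}$. In general we approximate $c$ boundedly and a.e.\ by smooth functions $c_j\ge c_0$. The corresponding solutions converge to $w$, by the estimate applied to their differences from $w$.
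\end{proof}

\begin{lem}[div--curl lemma, see \cite{FN17}]\label{Adc}
Let $\boldsymbol U_n\rightharpoonup\boldsymbol U$ in $L^{p_1}$ and $\boldsymbol W_n\rightharpoonup\boldsymbol W$ in $L^{p_2}$ on a bounded open set, where $\frac1{p_1}+\frac1{p_2}<1$. Assume that $\DIV\boldsymbol U_n$ and $\operatorname{curl}\boldsymbol W_n$ are precompact in $W^{-1,p}$ for some $p>1$, which holds if they are bounded in $L^1$. Then $\boldsymbol U_n\cdot\boldsymbol W_n\rightharpoonup\boldsymbol U\cdot\boldsymbol W$ in $L^1$.
\end{lem}

Part (i) of the next lemma is the Calder\'on--Zygmund estimate for the heat equation and the Leray projection. For part (ii) see \cite{GS91}.

\begin{lem}\label{Ast}
Let $1<p<\infty$, and consider $\p_t\bz-\Delta\bz+\nabla\pi=\boldsymbol f$, $\DIV\bz=0$, $\bz(0)=\boldsymbol 0$ on the time interval $(0,T)$.
\begin{enumerate}
\item[(i)] On $\R^d$, with $\boldsymbol f=\DIV\G$, we have $\|\bz\|_{L^p}+\|\nabla\bz\|_{L^p}+\|\pi\|_{L^p}\le C\|\G\|_{L^p}$.
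\item[(ii)] On a bounded $\mathcal C^{2,\gamma}$ domain, with the no-slip condition, we have $\|\p_t\bz\|_{L^p}\le C\|\boldsymbol f\|_{L^p}$.
\end{enumerate}
\end{lem}

\begin{lem}[Bogovski\u{\i}, see {\cite[Section~III.3]{Ga11}}]\label{Abog}
Let a bounded domain $U$ be star-shaped with respect to a ball of radius $\varrho$. There is a linear right inverse $\mathcal B$ of the divergence that, for every $1<p<\infty$, maps functions in $L^p(U)$ with zero mean into $W^{1,p}_0(U)$. It satisfies $\|\nabla\mathcal Bu\|_{L^p}\le C\|u\|_{L^p}$, where $C$ depends only on $p$, $d$ and $\operatorname{diam}(U)/\varrho$.
\end{lem}

\end{document}
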